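\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claimABC}{Claim}
\renewcommand{\theclaimABC}{\Alph{claimABC}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\hL}{\widehat{\Lambda}}
\newcommand{\hZ}{\widehat{\Z}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Fl}{Fl}
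\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}

\title[The conjectures of Ash and Yasaki]{The conjectures of Ash and Yasaki on Steinberg modules over real quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a congruence subgroup of $\GL_n(\Z)$ and $E$ a real quadratic field. The inclusion of the Steinberg module of $\Q^n$ in that of $E^n$ induces a map on $\Gamma$-coinvariants. Ash and Yasaki studied its kernel for $n=2$ under the generalised Riemann hypothesis, and for $n=3$ they conjectured a description of it in terms of cuspidal cohomology. We prove their conjecture for $n=3$ and determine the kernel, with rational coefficients, for every $n$. For $n=2$ we obtain unconditional results over $\Z$ by showing that every principal congruence subgroup of $\SL_2(\Z)$ is generated by its unipotent elements and its hyperbolic elements with eigenvalues in $E$.
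\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a field $F$ and $n\geq2$, the \emph{Steinberg module} $\St(F^n)$ is the top reduced homology of the Tits building of $F^n$. We take rational coefficients unless another ring is indicated, so $\St(F^n)$ is a submodule of the permutation module $\Q[\Fl(F)]$ on the complete flags in $F^n$. If $\Gamma$ has finite index in $\SL_n(\Z)$, then Borel--Serre duality \cite{BS} identifies the coinvariants $\St(\Q^n)_\Gamma$ with the top cohomology $H^{\nu}(\Gamma,\Q)$, where $\nu=n(n-1)/2$.

Part of this cohomology is detected by the natural map
\[
\pi_\Gamma:\St(\Q^n)_\Gamma\longrightarrow\Q[\Gamma\backslash\Fl(\Q)],
\]
which goes back to Lee and Szczarba \cite{LSz}. Miller, Patzt and Putman \cite{MPP} showed that for the principal congruence subgroup of prime level $p$ it is injective only when $p\leq5$. For $n=2$ and $3$ the kernel of $\pi_\Gamma$ contains the cuspidal cohomology, so it is of interest to construct its elements.

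One construction comes from Ash's comparison \cite{Ash} of the Steinberg modules of a field and a subfield. Let $E$ be a real quadratic field and put
\[
H(\Gamma,E)=\ker\bigl(\St(\Q^n)_\Gamma\longrightarrow\St(E^n)_\Gamma\bigr).
\]
Equivalently, this is the image of the connecting map from $H_1(\Gamma,\St(E^n)/\St(\Q^n))$. For $n=2$ it is spanned by the classes of the closed geodesics attached to $E$. Assuming the generalised Riemann hypothesis (GRH), Ash and Yasaki \cite{AY1} proved that for a congruence subgroup of $\GL_2(\Z)$ these classes generate a subgroup of finite index in the integral cuspidal Steinberg homology. They also showed that the index is $1$ for $\Gamma_1(N)$ and bounded it for $\Gamma_0(N)$, and they conjectured that GRH is unnecessary. In \cite{AY2} they turned to $n=3$ and conjectured, on the basis of computations, that
\begin{equation}\label{eq:AY}
H(\Gamma,E)=H^3_!(\Gamma,\Q)+A(\Gamma)
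\end{equation}
for every $E$. Here $H^3_!$ is the interior cohomology, which in this case is the cuspidal cohomology, and $A(\Gamma)$ comes from the cuspidal cohomology of the maximal faces of the Borel--Serre boundary.

In this paper we prove \eqref{eq:AY} (Theorem~\ref{thm:SL3}). It is a consequence of our main result (Theorem~\ref{thm:main}), which states that
\[
H(\Gamma,E)=\ker\pi_\Gamma
\]
for every $n\geq2$, every congruence subgroup $\Gamma$ of $\GL_n(\Z)$ and every real quadratic field $E$. For $n=2$ we prove more. The principal congruence subgroup $\Gamma(N)$ is generated by its unipotent elements and its hyperbolic elements with eigenvalues in $E$ (Theorem~\ref{thm:generation}). The latter elements alone generate a congruence subgroup (Corollary~\ref{cor:hyperbolic}); the group they generate was singled out in \cite{AY1} as one about which nothing significant was known, even under GRH. It follows that the finiteness and surjectivity statements of \cite{AY1} hold unconditionally, and for $\Gamma_0(N)$ we obtain an exact formula for the cokernel (Corollary~\ref{cor:integral}).

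In \cite{AY1}, GRH enters through Lenstra's theorem on primitive roots \cite{Len}. We use neither primitive roots nor the recent progress on Artin's conjecture \cite{OA}, and the only fact about primes that we need is Dirichlet's theorem. For $n=2$ we follow instead the approach to the congruence subgroup problem through completions and central extensions, due to Serre \cite{Se} and Moore \cite{Mo}. The idea of deducing centrality from commuting lifts of local groups is that of Prasad and Rapinchuk \cite{PR2}. For $\SL_2$ these methods normally require infinitely many units in the base ring. The new point is that the units of $E$ can take over this role (Section~\ref{sec:special}).

The closest related argument known to us is that of He and Yan \cite{HY}. They use adelic central extensions to study cusps with prime power denominators on finite abelian covers of modular curves, and their result may offer another route to the homological statements for $n=2$. Other work on closed geodesics in homology, in which the quadratic field varies, includes \cite{No} and \cite{BeS}. Our passage from $n=2$ to general $n$ uses no automorphic forms.

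\subsection{Notation}
We fix a real quadratic field $E$ with discriminant $D$ and ring of integers $\cO_E$. An element of $\SL_2(\Q)$ is called \emph{$E$-hyperbolic} if its eigenvalues lie in $E\setminus\Q$.

Let $\A$ be the ring of finite adeles of $\Q$. For a prime $q$ we write $\A=\Q_q\times\A^q$ and $\hZ=\Z_q\times\hZ^q$, and we regard both factors as subsets of $\A$. For a finite set of primes $S$, let $\Q_S=\prod_{p\in S}\Q_p$ and $\Z_S=\prod_{p\in S}\Z_p$.

Let $G=\SL_n$, with upper unitriangular subgroup $U$. The principal congruence subgroup of level $N$ in $G(\Z)$ is $\Gamma_n(N)$, and $J_n(N)$ is its closure in $G(\A)$. For $n=2$ we drop the subscript. Put
\[
u(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad
u^-(x)=\begin{pmatrix}1&0\\x&1\end{pmatrix},\qquad
h(t)=\begin{pmatrix}t&0\\0&t^{-1}\end{pmatrix}.
\]
For $1\leq i<n$, let $\iota_i:\SL_2\to G$ be the embedding in rows and columns $i$ and $i+1$, and write $u_i=\iota_i\circ u$ and $u_i^-=\iota_i\circ u^-$. Strong approximation for $G$ will be used without comment.

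\subsection{Informal outline of the proofs}
Suppose first that $n=2$, and let $\Lambda(N)$ be the group generated by the unipotent and the $E$-hyperbolic elements of $\Gamma(N)$. We complete $\SL_2(\Q)$ with respect to the groups $\Lambda(N)$ and obtain an extension $\cG$ of $\SL_2(\A)$, which we must show to be trivial. The matrix
\[
u(x)\,u^-(y)\,u(-x)\,u^-(-y')
\]
has trace $2+x^2yy'$, and it is close to a commutator when $y'$ is close to $y$. We choose $x,y,y'$ so that this trace is the trace of a unit of $E$. The matrix is then $E$-hyperbolic, so it is small in $\cG$ as soon as it is small in $\SL_2(\A)$. This yields enough commutation relations to make the extension central, and Moore's theorem shows that it is trivial.

Now let $n$ be arbitrary and let $\Phi$ be a linear form on $\St(\Q^n)_\Gamma$ that vanishes on $H(\Gamma,E)$. We want a $\Gamma$-invariant function on flags which induces $\Phi$. A choice of auxiliary flag $\cF'$ gives such a function, except for the invariance: send $\cF$ to the value of $\Phi$ on the apartment spanned by $\cF$ and $\cF'$. To gain invariance we average over $\cF'$. The case $n=2$ shows that, for suitably generic $\cF'$, the value is a locally constant function of $\cF'$ in the $S$-adic topology, for a fixed finite set $S$. This in turn forces $\Phi$ to be bounded, so we can integrate over $G(\Z_S)$.

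The averaging requires characteristic zero, and for $n\geq3$ we do not determine the integral analogue of $H(\Gamma,E)$.

\section{Preliminary lemmas}

In this section $\Gamma$ is a congruence subgroup of $\GL_n(\Z)$. A basis $v_1,\dots,v_n$ of $F^n$ defines the \emph{modular symbol}
\[
[v_1,\dots,v_n]=\sum_{w\in S_n}\sgn(w)\,\bigl(\langle v_{w(1)}\rangle\subset\langle v_{w(1)},v_{w(2)}\rangle\subset\cdots\bigr)\in\St(F^n),
\]
which depends only on the lines $\langle v_i\rangle$. We write $[g]$ for the symbol of the columns of a matrix $g$. The symbols $[g]$ with $g$ lower unitriangular form a basis of $\St(F^n)$; see \cite{AR} or \cite[Section~2]{AY2} for this and for the standard relations between symbols.

Let $\cF^+$ and $\cF^-$ be the flags fixed by the upper and the lower triangular matrices, respectively. Any pair of opposite flags has the form $(g\cF^+,g\cF^-)$ with $g\in G(F)$, and we put $[g\cF^+,g\cF^-]=[g]$.

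\begin{lem}\label{lem:cone}
Let $z=\sum_{\cF}z_{\cF}\cF\in\St(F^n)$ and let $\cF'$ be a flag. Then $z=\sum z_{\cF}[\cF,\cF']$, where the sum is over the flags $\cF$ opposite to $\cF'$.
\end{lem}

\begin{proof}
We may assume that $\cF'=\cF^-$ and, by linearity, that $z=[g]$ with $g$ lower unitriangular. The only flag in $[g]$ that is opposite to $\cF^-$ is $g\cF^+$. Its coefficient is $1$, and $[g\cF^+,\cF^-]=[g]$.
\end{proof}

Let $g\in G(\Q)$ and $1\leq i<n$, and identify $E^2$ with the span of the $i$-th and $(i+1)$-st standard basis vectors of $E^n$. For $x,y\in\PP^1(E)$, let $s_{g,i}(x,y)$ be the symbol obtained from $[g]$ on replacing columns $i$ and $i+1$ by $gx$ and $gy$; it is zero if $x=y$. We have
\begin{equation}\label{eq:cocycle}
s_{g,i}(x,y)+s_{g,i}(y,z)=s_{g,i}(x,z).
\end{equation}
The group $\Gamma_{g,i}=\{\sigma\in\SL_2(\Q)\mid g\iota_i(\sigma)g^{-1}\in\Gamma\}$ contains some $\Gamma(M)$ with finite index. By \eqref{eq:cocycle}, the map
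\[
\per_{g,i}:\Gamma_{g,i}\longrightarrow\St(\Q^n)_\Gamma,\qquad\sigma\longmapsto s_{g,i}(x,\sigma x),
\]
is a homomorphism that does not depend on the choice of $x\in\PP^1(\Q)$. Let $P(\Gamma)$ be the subspace spanned by the images of all the maps $\per_{g,i}$.

\begin{lem}\label{lem:easy}
The following hold.
\begin{enumerate}
\item $H(\Gamma,E)\subseteq\ker\pi_\Gamma$.
\item If $\sigma\in\Gamma_{g,i}$ is unipotent or $E$-hyperbolic, then $\per_{g,i}(\sigma)\in H(\Gamma,E)$.
\end{enumerate}
\end{lem}

\begin{proof}
The first part holds because $\Gamma\backslash\Fl(\Q)\to\Gamma\backslash\Fl(E)$ is injective. For the second, let $\beta\in\PP^1(E)$ be a fixed point of $\sigma$ and put $\gamma=g\iota_i(\sigma)g^{-1}$. By \eqref{eq:cocycle},
\[
s_{g,i}(x,\sigma x)=s_{g,i}(\beta,\sigma x)-s_{g,i}(\beta,x)=(\gamma-1)s_{g,i}(\beta,x),
\]
and this is zero in $\St(E^n)_\Gamma$.
\end{proof}

For $m\in G$ and $1\leq i<n$, let $\Delta_i(m)$ be the minor of $m$ in rows and columns $i+1,\dots,n$. Over a field, these minors are all non-zero if and only if $m=\upsilon(m)b$ with $\upsilon(m)\in U$ and $b$ lower triangular. The factor $\upsilon(m)$ is then unique, and its entries are polynomials in the entries of $m$ and the $\Delta_i(m)^{-1}$. If $k,k'\in G(\Q)$ and $m=k^{-1}k'$ has this form, then $k\cF^+$ and $k'\cF^-$ are opposite and
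\begin{equation}\label{eq:gauss}
[k\cF^+,k'\cF^-]=[k\upsilon(m)].
\end{equation}

\begin{lem}\label{lem:gauss}
Let $m\in G(\Z_p)$ and assume that all the $\Delta_j(m)$ are non-zero. If they are all units, then $\upsilon(m)\in U(\Z_p)$. If $\Delta_i(m)$ is the only non-unit among them, then $\upsilon(m)\in U(\Z_p)u_i(x)$ for some $x$ with $v_p(x)=-v_p(\Delta_i(m))$.
\end{lem}

\begin{proof}
The first assertion is clear. In the second case, block Gaussian elimination over $\Z_p$ gives $m=m^+m^0m^-$, where $m^+$ and $m^-$ are integral and upper and lower unitriangular, respectively. The matrix $m^0\in G(\Z_p)$ is diagonal apart from a block $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ in positions $i,i+1$. Here $d$ is a unit multiple of $\Delta_i(m)$, so $b$ is a unit. As $\upsilon(m)=m^+u_i(b/d)$, the result follows.
\end{proof}

Given a finite set of primes $S$, we call $m\in G(\Z)$ \emph{$S$-good} if the $\Delta_i(m)$ are non-zero and no prime outside $S$ divides two of them.

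\begin{lem}\label{lem:good}
Assume that $S$ contains all primes $p\leq n!$, and let $k_1,\dots,k_r\in G(\Z)$ with $r\leq n!$. Then the set of $k'\in G(\Z)$ such that every $k_j^{-1}k'$ is $S$-good is dense in $G(\Z_S)$.
\end{lem}

\begin{proof}
Throughout the proof, the \emph{minors} of $k'$ are the numbers $\Delta_i(k_j^{-1}k')$. Let $O\subseteq G(\Z_S)$ be non-empty and open, and choose $k'\in G(\Z)\cap O$ with non-zero minors. There is a product $L$ of powers of primes in $S$ such that every element of $G(\Z)$ congruent to $k'$ modulo $L$ has these two properties. Let $R$ be the product of the primes outside $S$ that divide some minor of $k'$.

For each $p\mid R$ there is an element of $G(\F_p)$ with non-zero minors. Indeed, if we choose the columns from right to left, then each of the columns $n,\dots,2$ has to avoid at most $r<p$ hyperplanes, and the first column can be chosen to give determinant $1$. So there is a $k''\in G(\Z/R)$ whose minors are units. Write $(k')^{-1}k''$ as a product of matrices $u_i(t)$ and $u_i^-(t)$ with $t\in\Z/R$.

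We now multiply $k'$ on the right by integral lifts of these matrices, one at a time. At each step we choose the lift of $t$ to be divisible by $L$, and by every prime outside $S$ which does not divide $R$ but divides one of the current minors. The minors stay non-zero, so there are only finitely many such primes. Right multiplication by $u_i(t)$ or $u_i^-(t)$ does not change $\Delta_l$ for $l\neq i$. Thus, for a prime $p\notin S$ with $p\nmid R$, either the step leaves all minors unchanged modulo $p$, or $p$ divided no minor before the step and divides only minors of index $i$ after it. Hence such a prime never divides $\Delta_i(k_j^{-1}k')$ for two values of $i$ and the same $j$. The final matrix lies in $O$ and is congruent to $k''$ modulo $R$, so it has the required property.
\end{proof}

\section{Basics of a completion of $\SL_2(\Q)$}

Let $\Lambda(N)$ be the subgroup generated by the unipotent and the $E$-hyperbolic elements of $\Gamma(N)$. It is normal in $\SL_2(\Z)$. Given $g\in\SL_2(\Q)$ and $N$, there is an $M$ with $g\Gamma(M)g^{-1}\subseteq\Gamma(N)$, and then $g\Lambda(M)g^{-1}\subseteq\Lambda(N)$. The groups $\Lambda(N)$ therefore form a basis of neighbourhoods of the identity for a Hausdorff group topology on $\SL_2(\Q)$. Let $\cG$ be the two-sided completion. The closures $\hL(N)$ of the $\Lambda(N)$ are open subgroups of $\cG$, normalised by $\SL_2(\Z)$. They form a basis of neighbourhoods of the identity, and $\hL(N)\cap\SL_2(\Q)=\Lambda(N)$.

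Since $\Lambda(N)\subseteq\Gamma(N)$, the inclusion of $\SL_2(\Q)$ in $\SL_2(\A)$ extends to a continuous homomorphism
\[
\theta:\cG\longrightarrow\SL_2(\A).
\]
Let $C$ be its kernel. As $u(N\Z)$ and $u^-(N\Z)$ lie in $\Lambda(N)$, the maps $u,u^-:\Q\to\SL_2(\Q)$ extend to continuous homomorphisms $\hat u,\hat u^-:\A\to\cG$. These lift $u$ and $u^-$, and they send $N\hZ$ into $\hL(N)$.

We will make repeated use of the following identity. It holds in $\SL_2$ of any commutative ring in which $a$ is invertible:
\begin{equation}\label{eq:identity}
\begin{pmatrix}a&b\\c&d\end{pmatrix}
=u^-\Bigl(\frac{c-a+1}{a}\Bigr)\cdot u(1)\,u^-(a-1)\,u(-1)\cdot u\Bigl(\frac{b+a-1}{a}\Bigr).
\end{equation}

\begin{lem}\label{lem:open}
We have $\theta(\hL(N))=J(N)$. Hence $\theta$ is open and surjective.
\end{lem}

\begin{proof}
By continuity, $\theta(\hL(N))\subseteq J(N)$. Let $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in J(N)$. If $a$ is not a unit at $p$, then $Nb$ is a unit at $p$. After multiplying on the right by $u^-(Nt)$ for a suitable $t\in\hZ$, we may therefore assume that $a\in\hZ^\times$. Each of the three factors in \eqref{eq:identity} then lifts to $\hL(N)$. Finally, $\SL_2(\A)=\SL_2(\Q)J(1)$.
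\end{proof}

\section{Special hyperbolic elements and commuting lifts}\label{sec:special}

Fix a unit $\varepsilon>1$ of $E$ of norm $1$. For $k\geq1$ define a positive integer $b_k$ by $\varepsilon^k-\varepsilon^{-k}=b_k\sqrt D$, so that
\[
2+Db_k^2=\varepsilon^{2k}+\varepsilon^{-2k}.
\]
Thus every element of $\SL_2(\Q)$ of trace $2+Db_k^2$ is $E$-hyperbolic. If $\varepsilon^k\equiv1$ modulo $m\cO_E$, then $m\mid b_k$. Hence every positive integer divides infinitely many of the $b_k$.

In this section $q$ is an odd prime such that $D=\delta^2$ for some $\delta\in\Z_q^\times$. This holds, for example, if $q\equiv1\pmod{4D}$.

\begin{lem}\label{lem:triple}
Let $x\in\A^q$ and $y\in\Q_q\setminus\{0\}$. Every neighbourhood of $(x,y,y)$ in $\A^3$ contains a point $(x',y',y'')\in\Q^3$ such that $(x')^2y'y''=Db_k^2$ for some $k\geq1$.
\end{lem}

\begin{proof}
We must approximate each coordinate modulo $q^s\Z_q\times L\hZ^q$, where $L$ is a positive integer prime to $q$. We may assume that $e:=s-v_q(y)\geq1$. Fix an approximation $y'\in\Q$ to $y$. Then $v_q(y')=v_q(y)$.

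The cosets $q^{-j}x+L\hZ^q$ in $\A^q$, for $j\in\Z$, are finite in number. Choose a finite set $Y\subset\Q\cap\Z_q^\times$ such that, for each of these cosets and each class in $\Z_q^\times/(1+q^e\Z_q)$, some element of $Y$ lies in both. Next choose $b=b_k$ so divisible that $j:=v_q(b/y')\geq s$ and that
\[
\frac{Db^2}{z^2y'}\in L\Z_p\qquad\text{for all }z\in Y\text{ and all }p\neq q.
\]
Let $z\in Y$ lie in $q^{-j}x+L\hZ^q$ and in the class of the unit $\delta b/(q^jy')$, and put
\[
x'=q^jz,\qquad y''=\frac{Db^2}{(x')^2y'}.
\]
Away from $q$ we have $x'\in x+L\hZ^q$ and $y''\in L\hZ^q$. At $q$ we have $v_q(x')=j\geq s$ and
\[
\frac{y''}{y'}=\Bigl(\frac{\delta b}{x'y'}\Bigr)^2\in1+q^e\Z_q,
\]
so that $y''\equiv y'\equiv y$ modulo $q^s\Z_q$.
\end{proof}

Let $\cG_q$ be the subgroup of $\cG$ generated by $\hat u(\Q_q)$ and $\hat u^-(\Q_q)$, and let $\cG^q$ be the subgroup generated by $\hat u(\A^q)$ and $\hat u^-(\A^q)$. The next lemma is where the field $E$ is used.

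\begin{lem}\label{lem:commute}
The groups $\cG_q$ and $\cG^q$ commute elementwise.
\end{lem}

\begin{proof}
Let $x\in\A^q$ and $y\in\Q_q\setminus\{0\}$. Take a sequence of triples $(x',y',y'')$ as in Lemma~\ref{lem:triple} that converges to $(x,y,y)$, and consider the matrices
\[
\gamma=u(x')\,u^-(y')\,u(-x')\,u^-(-y'')\in\SL_2(\Q).
\]
Direct calculation gives $\Tr\gamma=2+(x')^2y'y''$, so each $\gamma$ is $E$-hyperbolic. In $\cG$ these matrices converge to the commutator of $\hat u(x)$ and $\hat u^-(y)$. In $\SL_2(\A)$ they converge to $1$, since $x$ and $y$ have disjoint supports. For any $N$ they therefore eventually lie in $\Gamma(N)$, and hence in $\Lambda(N)$. Thus the commutator is trivial.

Conjugating by $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, we see that $\hat u^-(\A^q)$ commutes with $\hat u(\Q_q)$ as well. As $\hat u(\A)$ and $\hat u^-(\A)$ are abelian, this proves the lemma.
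\end{proof}

\section{The case when $n=2$}

We need two published results. The first is due to Steinberg \cite[Theorem~10]{St}.

\begin{thm}\label{thm:steinberg}
Let $F$ be an infinite field. Consider the group with generators $x_\pm(s)$, $s\in F$, and relations
\[
x_\pm(s)x_\pm(s')=x_\pm(s+s'),\qquad w_\pm(t)\,x_\pm(s)\,w_\pm(t)^{-1}=x_\mp(-s/t^2),
\]
where $t\in F^\times$ and $w_\pm(t)=x_\pm(t)x_\mp(-1/t)x_\pm(t)$. The homomorphism from this group onto $\SL_2(F)$ given by $x_+(s)\mapsto u(s)$ and $x_-(s)\mapsto u^-(s)$ has central kernel.
\end{thm}

The second is the vanishing of the metaplectic kernel, due in this case to Moore \cite[Theorem~12.3]{Mo}. It is also the case $S=\{\infty\}$ of \cite[Main Theorem]{PR1}. Recall that $\A$ has no archimedean component.

\begin{thm}\label{thm:moore}
A locally compact, second countable, topological central extension of $\SL_2(\A)$ by $\R/\Z$ which splits over the abstract group $\SL_2(\Q)$ is trivial.
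\end{thm}

\subsection{Centrality of the kernel}

\begin{lem}\label{lem:local}
If $q$ is as in Section~\ref{sec:special}, then $C\cap\cG_q$ is central in $\cG$.
\end{lem}

\begin{proof}
For $t\in\Q_q^\times$ put $w_q(t)=\hat u(t)\hat u^-(-1/t)\hat u(t)\in\cG_q$, where the inverse is taken in $\Q_q$. Suppose that $t$ is rational. By Lemma~\ref{lem:commute}, the matrix $w(t)=u(t)u^-(-1/t)u(t)\in\SL_2(\Q)$ is the product of $w_q(t)$ and an element of $\cG^q$. The relation $w(t)\hat u(s)w(t)^{-1}=\hat u^-(-s/t^2)$ holds for $s\in\Q$, and hence by continuity for $s\in\A$. For $s\in\Q_q$, Lemma~\ref{lem:commute} now gives
\[
w_q(t)\,\hat u(s)\,w_q(t)^{-1}=\hat u^-(-s/t^2).
\]
By continuity this holds for all $t\in\Q_q^\times$. The same argument applies with $\hat u$ and $\hat u^-$ interchanged. Thus $\cG_q$ is a quotient of the group in Theorem~\ref{thm:steinberg} for $F=\Q_q$, and so $C\cap\cG_q$ is central in $\cG_q$. It also commutes with $\cG^q$, and $\cG_q\cG^q$ contains the dense subgroup $\SL_2(\Q)$.
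\end{proof}

\begin{lem}\label{lem:central}
The group $C$ is central in $\cG$.
\end{lem}

\begin{proof}
Let $Z$ be the centre of $\cG$ and let $M$ be a multiple of $4D$. We first show that
\begin{equation}\label{eq:central}
\Gamma(M)\subseteq\hL(M)Z.
\end{equation}
Let $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma(M)$. If $b=0$, then $\gamma$ is unipotent. Otherwise, by Dirichlet's theorem, we may multiply $\gamma$ on the right by a power of $u^-(M)$ and assume that $a$ is a prime $q\equiv1\pmod M$. By \eqref{eq:identity},
\[
\gamma=u^-(s)\,u(1)\,u^-(m)\,u(-1)\,u(t)\qquad\text{with }s,m,t\in M\Z[1/q].
\]
Split each of the five parameters into its components in $\Q_q$ and $\A^q$. By Lemma~\ref{lem:commute} we obtain $\gamma=\gamma_q\gamma^q$, where $\gamma_q\in\cG_q$ and
\[
\gamma^q=\hat u^-(s^q)\cdot u(1)\,\hat u^-(m^q)\,u(-1)\cdot\hat u(t^q).
\]
The components $s^q,m^q,t^q\in\A^q$ lie in $M\hZ$, so $\gamma^q\in\hL(M)$. The element $\theta(\gamma_q)$ is $\gamma$, viewed in $\SL_2(\Z_q)$. This group is generated by $u(\Z_q)$ and $u^-(\Z_q)$, and $\Z_q\subseteq M\hZ$. So $\theta(\gamma_q)$ lifts to $\cG_q\cap\hL(M)$, and $\gamma_q\in\hL(M)(C\cap\cG_q)$. Now Lemma~\ref{lem:local} gives \eqref{eq:central}.

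Let $z\in C$. The open set $z\hL(M)$ contains an element of $\SL_2(\Q)$, and this element lies in $\Gamma(M)$ by Lemma~\ref{lem:open}. Thus $z\in\hL(M)Z$ for every multiple $M$ of $4D$. Since $Z$ is closed, $z\in Z$.
\end{proof}

\subsection{The main theorem when $n=2$}

\begin{thm}\label{thm:generation}
For every $N\geq1$ and every real quadratic field $E$, the group $\Gamma(N)$ is generated by its unipotent elements and its $E$-hyperbolic elements.
\end{thm}

\begin{proof}
Put $C_0=C\cap\hL(N)$ and $\cG'=\cG/C_0$. By Lemmas~\ref{lem:open} and \ref{lem:central}, $\cG'$ is a topological central extension of $\SL_2(\A)$ by the discrete group $C/C_0$. It has an open subgroup isomorphic to $J(N)$ and a countable dense subgroup, so it is locally compact and second countable.

Let $\chi:C/C_0\to\R/\Z$ be a character. The push-out of $\cG'$ along $\chi$ splits over $\SL_2(\Q)$, so it is trivial by Theorem~\ref{thm:moore}. Hence $\chi$ extends to a continuous character of $\cG'$. But the image of $\SL_2(\Q)$ in $\cG'$ is perfect and dense, so $\chi$ is trivial. It follows that $C\subseteq\hL(N)$. By Lemma~\ref{lem:open}, $\hL(N)=\theta^{-1}(J(N))$, and intersecting with $\SL_2(\Q)$ gives $\Lambda(N)=\Gamma(N)$.
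\end{proof}

\begin{cor}\label{cor:hyperbolic}
The $E$-hyperbolic elements of a congruence subgroup of $\SL_2(\Z)$ generate a congruence subgroup.
\end{cor}

\begin{proof}
It suffices to consider the group $\Lambda_0$ generated by the $E$-hyperbolic elements of $\Gamma(N)$, which is normal in $\SL_2(\Z)$. If $N\mid b_k$, then $u(N)u^-(Db_k^2/N)$ lies in $\Gamma(N)$ and has trace $2+Db_k^2$, so it lies in $\Lambda_0$. Using two such values of $k$, we find that $u^-(M)\in\Lambda_0$ for some positive multiple $M$ of $N$. Every unipotent element of $\Gamma(M)$ is conjugate in $\SL_2(\Z)$ to a power of $u^-(M)$. Hence $\Lambda_0\supseteq\Lambda(M)=\Gamma(M)$.
\end{proof}

\subsection{Steinberg homology over $\Z$}
Let $\Gamma$ be a congruence subgroup of $\GL_2(\Z)$. As in \cite{AY1}, the \emph{cuspidal Steinberg homology} is the kernel of
\[
\St(\Q^2;\Z)_\Gamma\longrightarrow\Z[\Gamma\backslash\PP^1(\Q)].
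\]
Let $Q(\Gamma,E)$ be its quotient by the kernel of $\St(\Q^2;\Z)_\Gamma\to\St(E^2;\Z)_\Gamma$. This is the cokernel of the map $\psi_{\Gamma,E}$ of \cite{AY1}. Let $\Gamma_E$ be the normal subgroup generated by the elements of $\Gamma$ that fix a point of $\PP^1(E)$. We write $\Gamma_0(N)^\pm$ for the group of matrices in $\GL_2(\Z)$ that are upper triangular modulo $N$, and $\Gamma_1(N)^\pm$ for its subgroup where the diagonal entries are $\pm1$ modulo $N$.

\begin{cor}\label{cor:integral}
The following hold for every real quadratic field $E$.
\begin{enumerate}
\item $Q(\Gamma,E)$ is finite and isomorphic to $(\Gamma/\Gamma_E)^{\mathrm{ab}}$.
\item If $\Gamma$ is $\Gamma_1(N)$ or $\Gamma_1(N)^\pm$, then $\Gamma$ is generated by its triangular and its $E$-hyperbolic elements, and $Q(\Gamma,E)=0$.
\item $Q(\Gamma_0(N),E)$ is the quotient of $(\Z/N)^\times$ by the subgroup generated by the roots in $\Z/N$ of the polynomials $X^2-\Tr(\eta)X+1$, where $\eta\in\cO_E^\times$ has norm $1$.
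\item $Q(\Gamma_0(N)^\pm,E)$ is the quotient of $(\Z/N)^\times$ by the subgroup generated by the roots in $\Z/N$ of $X^2-1$ and of the polynomials $X^2-\Tr(\eta)X+\Nm(\eta)$, where $\eta\in\cO_E^\times$.
\end{enumerate}
\end{cor}

\begin{proof}
For $F=\Q$ or $E$, the sequence $0\to\St(F^2;\Z)\to\Z[\PP^1(F)]\to\Z\to0$ and Shapiro's lemma give an exact sequence
\[
\bigoplus_{x\in\Gamma\backslash\PP^1(F)}\Gamma_x^{\mathrm{ab}}\longrightarrow\Gamma^{\mathrm{ab}}\longrightarrow\St(F^2;\Z)_\Gamma\longrightarrow\Z[\Gamma\backslash\PP^1(F)],
\]
which is natural in $F$. So the image of the cuspidal Steinberg homology in $\St(E^2;\Z)_\Gamma$ is $(\Gamma/\Gamma_E)^{\mathrm{ab}}$. This group is finite by Theorem~\ref{thm:generation}, which proves (1).

The triangular and $E$-hyperbolic elements of $\Gamma_1(N)$ generate a group containing $u(1)$, $u^-(N)$ and, by Corollary~\ref{cor:hyperbolic}, some $\Gamma(M)$ with $N\mid M$. Given $\gamma\in\Gamma_1(N)$, multiply it on the right by a power of $u^-(N)$ so that its upper left entry is prime to $M$. Then \eqref{eq:identity}, read modulo $M$, shows that $\gamma$ lies in this group. The group $\Gamma_1(N)^\pm$ is generated by $\Gamma_1(N)$ and diagonal matrices, so (2) follows.

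Let $\Gamma$ be $\Gamma_0(N)$ or $\Gamma_0(N)^\pm$. The lower right entry defines a surjection $\Gamma\to(\Z/N)^\times$, whose kernel lies in $\Gamma_E$ by (2). An element of $\Gamma$ fixes a point of $\PP^1(E)$ if and only if its characteristic polynomial is one of those listed, and its lower right entry is a root of this polynomial modulo $N$. Conversely, if $d\in\Z$ is a root of $X^2-tX+e$ modulo $N$, where $e=\pm1$, then
\[
\begin{pmatrix}t-d&(d(t-d)-e)/N\\N&d\end{pmatrix}
\]
has trace $t$ and determinant $e$. This proves (3) and (4).
\end{proof}

\section{The case when $n$ is arbitrary}

Our aim is to show that $\ker\pi_\Gamma\subseteq P(\Gamma)$. In the next two subsections, $\Gamma=\Gamma_n(N)$ and $\Phi:\St(\Q^n)_\Gamma\to\Q$ is a linear form that vanishes on $P(\Gamma)$. We regard $\Phi$ as an invariant form on $\St(\Q^n)$. Fix a finite set $S$ that contains the primes dividing $N$ and the primes $p\leq n!$, and write
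\[
J=J_n(N)=J_S\times\prod_{p\notin S}G(\Z_p).
\]
Since $G(\A)=JG(\Q)$ and $J\cap G(\Q)=\Gamma$, there is a unique left $J$-invariant function $f:G(\A)\to\Q$ such that $f(g)=\Phi([g])$ for $g\in G(\Q)$.

\subsection{Symbols with simple denominators}

For $g\in G(\A)$ and $1\leq i<n$, let
\[
J_{g,i}=\{\sigma\in\SL_2(\A)\mid g\iota_i(\sigma)g^{-1}\in J\}.
\]
This compact open subgroup is a product of local factors. Its factor at $p$ is $\SL_2(\Z_p)$ whenever $p\notin S$ and $g_p\in G(\Z_p)$.

\begin{lem}\label{lem:xi}
Given $g\in G(\A)$ and $i$, there are left $J_{g,i}$-invariant functions $\xi^+,\xi^-:\SL_2(\A)\to\Q$ such that
\[
f(g\iota_i(\sigma))=\xi^+(\sigma)-\xi^-(\sigma)\qquad\text{for all }\sigma\in\SL_2(\A).
\]
Moreover, $\xi^+$ is right invariant under $u(\A)$, $\xi^-$ is right invariant under $u^-(\A)$, and both are right invariant under $h(\Q^\times)$.
\end{lem}

\begin{proof}
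The assertion depends only on $Jg$, so we may assume that $g\in G(\Q)$. Then $J_{g,i}\cap\SL_2(\Q)=\Gamma_{g,i}$. Fix $x_0\in\PP^1(\Q)$ and put $\xi(x)=\Phi(s_{g,i}(x,x_0))$ for $x\in\PP^1(\Q)$. By \eqref{eq:cocycle} we have $\Phi(s_{g,i}(x,y))=\xi(x)-\xi(y)$. As $\Phi$ vanishes on $P(\Gamma)$, the function $\xi$ is $\Gamma_{g,i}$-invariant.

For $\sigma\in J_{g,i}\sigma_0$ with $\sigma_0\in\SL_2(\Q)$, let $\xi^+(\sigma)$ and $\xi^-(\sigma)$ be the values of $\xi$ on the first and the second column of $\sigma_0$. These functions are well defined and satisfy the stated formula. They are right invariant under $h(\Q^\times)$, and under $u(\Q)$ and $u^-(\Q)$, respectively. Since they are locally constant and $\Q$ is dense in $\A$, the lemma follows.
\end{proof}

\begin{defn}
A \emph{type} is a tuple $d=(d_1,\dots,d_{n-1})$ of pairwise coprime non-zero integers, none of them divisible by a prime in $S$. An element $g\in G(\A)$ is \emph{simple of type $d$} if, for every $p\notin S$,
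\begin{itemize}
\item $g_p\in G(\Z_p)$ when $p\nmid d_1\cdots d_{n-1}$;
\item $g_p\in G(\Z_p)u_i(x_p)$ for some $x_p$ with $v_p(x_p)=-v_p(d_i)$ when $p\mid d_i$.
\end{itemize}
\end{defn}

\begin{lem}\label{lem:simple}
There is a locally constant function
\[
\tilde f:G(\Q_S)\times(\Z_S^\times)^{n-1}\longrightarrow\Q,
\]
left $J_S$-invariant in the first variable, such that $f(g)=\tilde f(g_S,d)$ whenever $g$ is simple of type $d$.
\end{lem}

\begin{proof}
Let $g$ be simple of type $d$ and fix $i$. Let $\Sigma$ be the set of primes dividing $\prod_{j\neq i}d_j$. After multiplying on the left by an element of $\prod_{p\notin S}G(\Z_p)$, we can write $g=g'u_i(x)$. Here $g'_p=1$ for $p\notin S\cup\Sigma$, and $x\in\A$ is supported on the primes $p\mid d_i$, where it has valuation $-v_p(d_i)$. Let $\xi^\pm$ be the functions attached to $g'$ and $i$ by Lemma~\ref{lem:xi}. For $t\in\Z_\Sigma^\times$, let $\tau(t)\in\SL_2(\A)$ have components $h(t_p)$ at $p\in\Sigma$ and $1$ elsewhere. It commutes with $u(x)$.

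At a prime $p\mid d_i$ we have
\[
u(x_p)\,u^-(-1/x_p)=\begin{pmatrix}0&1\\-1&1/x_p\end{pmatrix}h(1/x_p)\in\SL_2(\Z_p)\,h(d_i).
\]
So the value of $\xi^-$ at $\tau(t)u(x)$ is unchanged if we replace the components $u(x_p)$ by $h(d_i)$. Multiplying on the right by $h(d_i)^{-1}\in h(\Q^\times)$, we obtain
\begin{equation}\label{eq:simple}
f\bigl(g\,\iota_i(\tau(t))\bigr)=\xi^+(\tau(t))-\xi^-\bigl(\tau(t)\rho(d_i)\bigr),
\end{equation}
where $\rho(d_i)$ has components $h(d_i)^{-1}$ at the primes not dividing $d_i$, and $1$ at the others.

The right-hand side of \eqref{eq:simple} does not involve $x$. Taking $t=1$ and letting $i$ vary, we conclude that $f(g)$ depends only on $J_Sg_S$ and $d$. Now $g\,\iota_i(\tau(t))$ is again simple of type $d$, with the same component at $S$, so the left-hand side of \eqref{eq:simple} equals $f(g)$ for all $t$. Averaging over $\Z_\Sigma^\times$ gives
\[
f(g)=\int\xi^+(\tau(t))\,dt-\int\xi^-\bigl(\tau(t)\rho(d_i)\bigr)\,dt.
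\]
In the second integral, the components of $\rho(d_i)$ at $\Sigma$ are absorbed by a change of variable, and those outside $S\cup\Sigma$ are absorbed by $J_{g',i}$. Only the component at $S$ remains.

Choose a product $M$ of powers of primes in $S$ such that $g_S\,\iota_j(h(a))\,g_S^{-1}\in J_S$ for all $j$ and all $a\in\Z_S^\times$ with $a\equiv1\pmod M$. This condition depends only on $J_Sg_S$. We have shown that $f(g)$ does not change when $d$ is replaced by a type that differs from it only in the $i$-th entry and is congruent to it modulo $M$. Any two types that are congruent modulo $M$ can be joined by such changes, by passing through a type that consists of distinct large primes in the same classes. Hence $f(g)$ depends only on $J_Sg_S$ and on $d$ modulo $M$. By Dirichlet's theorem every class in $((\Z/M)^\times)^{n-1}$ contains a type, so this defines the required function $\tilde f$.
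\end{proof}

\subsection{Averaging over flags}

\begin{prop}\label{prop:boundary}
There is a $\Gamma$-invariant function $\Psi:\Fl(\Q)\to\R$ whose linear extension to $\Q[\Fl(\Q)]$ agrees with $\Phi$ on $\St(\Q^n)$.
\end{prop}

\begin{proof}
Let $\Omega$ be the set of $m\in G(\Z_S)$ such that $\Delta_i(m)\in\Q_S^\times$ for all $i$. It is open, and it has measure $1$ for the Haar probability measure on $G(\Z_S)$. For $m\in\Omega$ put
\[
d_i(m)=\Delta_i(m)\prod_{p\in S}p^{-v_p(\Delta_i(m))}\in\Z_S^\times.
\]
The maps $m\mapsto\upsilon(m)$ and $m\mapsto d(m)=(d_i(m))_i$ are continuous on $\Omega$. For $k\in G(\Z)$ we may therefore define a locally constant function $\varphi_k$ on $k\Omega$ by
\[
\varphi_k(km)=\tilde f\bigl(k\upsilon(m),d(m)\bigr).
\]
If $m\in G(\Z)$ is $S$-good, then $d(m)$ is a type, and $k\upsilon(m)$ is simple of this type by Lemma~\ref{lem:gauss}. So Lemma~\ref{lem:simple} and \eqref{eq:gauss} give
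\begin{equation}\label{eq:phi}
\varphi_k(k')=\Phi\bigl([k\cF^+,k'\cF^-]\bigr)\qquad\text{if }k'\in G(\Z)\text{ and }k^{-1}k'\text{ is $S$-good}.
\end{equation}

\begin{claimABC}
The function $\varphi_k$ depends only on the flag $k\cF^+$, and $\varphi_{\gamma k}(\gamma k')=\varphi_k(k')$ for $\gamma\in\Gamma$.
\end{claimABC}

Multiplying $k$ on the right by an upper triangular matrix in $G(\Z)$ changes the minors $\Delta_i(k^{-1}k')$ only by signs. The first assertion thus follows from \eqref{eq:phi} and Lemma~\ref{lem:good}. The second holds because $\tilde f$ is left $J_S$-invariant.

The group $G(\Z)$ is transitive on $\Fl(\Q)$. Given $g\in G(\Q)$, we can therefore write
\[
[g]=\sum_{w\in S_n}\sgn(w)\,k_w\cF^+\qquad\text{with }k_w\in G(\Z).
\]

\begin{claimABC}
For all $k'\in\bigcap_wk_w\Omega$ we have $\Phi([g])=\sum_w\sgn(w)\varphi_{k_w}(k')$.
\end{claimABC}

If $k'\in G(\Z)$ and all the $k_w^{-1}k'$ are $S$-good, this follows from Lemma~\ref{lem:cone} and \eqref{eq:phi}. Such $k'$ are dense by Lemma~\ref{lem:good}, and the right-hand side is locally constant.

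\begin{claimABC}
The functions $\varphi_k$ are bounded.
\end{claimABC}

Let $\Omega_c$ be the set of $m\in\Omega$ such that $v_p(\Delta_i(m))\leq c$ for all $i$ and all $p\in S$. These sets are compact and their union is $\Omega$, so we can fix $c$ such that $\Omega_c$ has measure greater than $1-1/n!$. The map $(k,m)\mapsto(k\upsilon(m),d(m))$ sends $G(\Z_S)\times\Omega_c$ to a compact set. Hence there is a constant $c'$, independent of $k$, such that $|\varphi_k|\leq c'$ on $k\Omega_c$. For any $g$, the $n!$ sets $k_w\Omega_c$ have a common point, so Claim~B gives $|\Phi([g])|\leq n!\,c'$. By \eqref{eq:phi} and Lemma~\ref{lem:good}, every value of $\varphi_k$ has the form $\Phi([g])$. This proves Claim~C.

We can now define
\[
\Psi(k\cF^+)=\int_{k\Omega}\varphi_k(k')\,dk'.
\]
The integral exists by Claim~C. By Claim~A, the function $\Psi$ is well defined and $\Gamma$-invariant. Integrating the identity in Claim~B, we obtain $\Phi([g])=\sum_w\sgn(w)\Psi(k_w\cF^+)$, and the symbols $[g]$ span $\St(\Q^n)$.
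\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Let $n\geq2$, let $\Gamma$ be a congruence subgroup of $\GL_n(\Z)$ and let $E$ be a real quadratic field. Then
\[
H(\Gamma,E)=\ker\pi_\Gamma=P(\Gamma).
\]
In particular, $H(\Gamma,E)$ does not depend on $E$.
\end{thm}

\begin{proof}
Each $\Gamma_{g,i}$ contains some $\Gamma(M)$ with finite index. By Theorem~\ref{thm:generation} and Lemma~\ref{lem:easy}\,(2), the homomorphism $\per_{g,i}$ maps $\Gamma(M)$ into $H(\Gamma,E)$. As $H(\Gamma,E)$ is a $\Q$-subspace, it contains the whole image of $\per_{g,i}$. Together with Lemma~\ref{lem:easy}\,(1), this gives
\[
P(\Gamma)\subseteq H(\Gamma,E)\subseteq\ker\pi_\Gamma.
\]

Let $\Phi$ be a linear form on $\St(\Q^n)_\Gamma$ that vanishes on $P(\Gamma)$, and choose $N$ with $\Gamma_n(N)\subseteq\Gamma$. The pull-back of $\Phi$ to $\St(\Q^n)_{\Gamma_n(N)}$ vanishes on $P(\Gamma_n(N))$. By Proposition~\ref{prop:boundary}, $\Phi$ is induced by a $\Gamma_n(N)$-invariant function on $\Fl(\Q)$. Averaging over $\Gamma/\Gamma_n(N)$, we may take this function to be $\Gamma$-invariant. Thus $\Phi$ vanishes on $\ker\pi_\Gamma$, and hence $\ker\pi_\Gamma\subseteq P(\Gamma)$.
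\end{proof}

\begin{rem}
The proof of Lemma~\ref{lem:easy}\,(1) applies to any extension of $\Q$. The theorem therefore remains true when $E$ is replaced by any field that contains a real quadratic field.
\end{rem}

\subsection{The conjecture for $\SL_3(\Z)$}
It remains to translate Theorem~\ref{thm:main} into cohomology. Let $\Gamma$ be a congruence subgroup of $\SL_n(\Z)$, let $X$ be the Borel--Serre compactification of its locally symmetric space, and let $\cT$ be the Tits building of $\Q^n$. The minimal faces of $\partial X$ are indexed by $\Gamma\backslash\Fl(\Q)$. We recall the following consequence of the construction in \cite{BS}.

\begin{lem}\label{lem:faces}
Under Borel--Serre duality, $\ker\pi_\Gamma$ corresponds to the space of classes in $H^\nu(X,\Q)$ that restrict to zero on every minimal face.
\end{lem}

\begin{proof}
By a transfer argument we may assume that $\Gamma=\Gamma_n(N)$ with $N\geq3$. Then $X$ is a compact oriented manifold with corners, of dimension $\nu+n-1$, and its minimal faces are closed oriented $\nu$-manifolds. The duality isomorphism is the composite
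\[
H^\nu(X,\Q)\cong H_{n-1}(X,\partial X;\Q)\cong\St(\Q^n)_\Gamma.
\]
The second map is obtained by identifying the boundary of the universal cover, up to homotopy, with the nerve $\cT$ of its covering by closed maximal faces. Under this identification the minimal faces are dual to the top-dimensional simplices of $\cT$, that is, to the flags. The value of a class on a minimal face is the intersection number, in $\partial X$, of that face with the boundary of the dual relative cycle. Up to sign, this is the corresponding coordinate of $\pi_\Gamma$.
\end{proof}

Now let $n=3$. The subspace $A(\Gamma)$ in \eqref{eq:AY} comes from the decomposition of Lee and Schwermer \cite{LS}, recalled in \cite{AY2}:
\begin{equation}\label{eq:LS}
H^3(\Gamma,\Q)=H^3_!(\Gamma,\Q)\oplus A(\Gamma)\oplus B(\Gamma).
\end{equation}
Here $H^3_!(\Gamma,\Q)$ is the kernel of restriction to $\partial X$, the classes in $A(\Gamma)$ restrict to cuspidal classes on the maximal faces, and $\dim B(\Gamma)=\dim H_1(\Gamma\backslash\cT,\Q)$.

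\begin{thm}\label{thm:SL3}
Let $\Gamma$ be a subgroup of finite index in $\SL_3(\Z)$ and let $E$ be a real quadratic field. Then $H(\Gamma,E)=H^3_!(\Gamma,\Q)\oplus A(\Gamma)$.
\end{thm}

\begin{proof}
By \cite{BMS}, $\Gamma$ is a congruence subgroup and $H_1(\Gamma,\Q)=0$. A cuspidal class on a maximal face restricts to zero on the minimal faces that bound it. So Lemma~\ref{lem:faces} and Theorem~\ref{thm:main} give
\[
H^3_!(\Gamma,\Q)\oplus A(\Gamma)\subseteq\ker\pi_\Gamma=H(\Gamma,E).
\]
By \eqref{eq:LS}, it is enough to show that the image of $\pi_\Gamma$ is $H_1(\Gamma\backslash\cT,\Q)$.

The building $\cT$ is a connected graph, so its rational chain groups fit into exact sequences
\[
0\to\St(\Q^3)\to C_1\to I\to0,\qquad 0\to I\to C_0\to\Q\to0.
\]
The first shows that the image of $\pi_\Gamma$ is the kernel of $(C_1)_\Gamma\to I_\Gamma$. As $H_1(\Gamma,\Q)=0$, the second shows that $I_\Gamma\to(C_0)_\Gamma$ is injective. Hence the image of $\pi_\Gamma$ is the kernel of $(C_1)_\Gamma\to(C_0)_\Gamma$, which is $H_1(\Gamma\backslash\cT,\Q)$.
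\end{proof}

\end{document}
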